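# Beyond deconvolution: minimax rates for a common shape in the shifted curves model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a periodic pattern from $n$ noisy copies that have undergone random shifts with a known density, whose Fourier coefficients decay like $|\ell|^{-\nu}$. Bigot and Gadat showed that the deconvolution rate $n^{-2s/(2s+2\nu+1)}$ is minimax over Besov balls, up to a logarithm, when $s>2\nu+1$. We determine the minimax exponent for every $\nu>0$ and every ball $B^s_{p,q}(A)$ with $p,q\ge1$ and $s>(1/p-1/2)_+$. In the dense case, the deconvolution exponent is correct if and only if $s\ge\nu-1/2$. Below this threshold, faster rates are possible. For $p\ge2$ they are attained by an explicit adaptive estimator based on two moments of the curves. For $3/2<p<2$ there are infinitely many further regimes, governed by higher moments. We also prove the lower bound in the sparse case.

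## 1. Introduction

### 1.1. Model and objectives

Functional data often consist of noisy copies of one pattern, each recorded with its own time origin. A benchmark for this situation is the model
$$dY_m(x)=f(x-\tau_m)\,dx+\varepsilon\,dW_m(x),\qquad x\in[0,1],\quad m=1,\dots,n. \tag{1.1}$$
Here $f$ is real and 1-periodic, and the $W_m$ are independent Brownian motions. The unobserved shifts $\tau_m$ are i.i.d. with density $g$ and independent of the noise. Both $g$ and $\varepsilon>0$ are fixed and known. Write $e(x)=\exp(2\pi\mathrm ix)$, $\theta_\ell=\int_0^1f(x)e(-\ell x)\,dx$ and $\gamma_\ell=\mathbb E\,e(-\ell\tau_1)$.

**Assumption 1.** There are $\nu>0$ and $C_{\max}\ge C_{\min}>0$ such that
$$C_{\min}(1+|\ell|)^{-\nu}\le|\gamma_\ell|\le C_{\max}(1+|\ell|)^{-\nu}\qquad\text{for all }\ell\in\mathbb Z.$$

Let $B^s_{p,q}(A)$, $1\le p,q\le\infty$, be the Besov ball of radius $A$, defined through periodized Meyer wavelets as in [4]. Our aim is to find the rate of
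$$\mathcal R_n=\inf_{\hat f}\sup_{f\in B^s_{p,q}(A)}\mathbb E\|\hat f-f\|^2 ,$$
where $\|\cdot\|$ is the $L^2$ norm. We put $\alpha=(1/p-1/2)_+$ and $s'=s-\alpha$, and assume throughout that $s'>0$.

### 1.2. Previous work on mean pattern estimation

The mean of a curve in (1.1) is $f\star g$. Bigot and Gadat [4] deconvolve the average curve by wavelet thresholding. For $s\ge1/\min(p,2)$ and under a decay condition on $g$, they obtain up to logarithms the upper bounds

- $n^{-2s/(2s+2\nu+1)}$ in the dense case $s'\ge2\nu\alpha$;
- $n^{-s'/(s'+\nu)}$ in the sparse case $s'<2\nu\alpha$.

Their lower bound matches the first rate when $s>2\nu+1$ and $\nu>1/2$. They leave the sparse case open. This lower bound is used in [6] and recalled in [7], and a Poisson analogue is given in [5]. The case of unknown $g$ is studied in [9]. We know of no lower bound for (1.1) with known $g$ that covers the remaining range, nor of any upper bound with a better exponent.

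Model (1.1) is also a form of multi-reference alignment. In finite dimension, Bandeira, Rigollet and Weed [3] related Kullback–Leibler divergences to moment tensors. Abbe et al. [1] showed that second moments suffice for nonuniform shifts, and Dou, Fan and Zhou [11] studied the dependence on the dimension for generic signals. Al-Ghattas et al. [2] recover a compactly supported function from second moments, under lower-bound conditions on its Fourier transform. We take the use of moments from this literature. The difficulty over a Besov ball is that the spectrum of $f$ may have arbitrary gaps, and these gaps determine the rate.

### 1.3. Main result

For an integer $H\ge1$ and reals $0\le\beta\le1/H$, $\sigma>0$, let
$$\kappa(H,\beta,\sigma)=\beta+\min\Big\{2\nu+2\sigma,\ \min_{1\le h\le H}\big[2\nu+4h\sigma-(2\nu-1)h\beta\big],\ 1+4(H+1)\sigma\Big\}, \tag{1.2}$$
and define
$$\xi=\inf_{H,\beta}\ \frac{2\sigma}{\kappa(H,\beta,\sigma)},\qquad\text{where }\sigma=s'+\alpha H\beta. \tag{1.3}$$

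**Theorem 1.** *Under Assumption 1, for all $1\le p,q\le\infty$, $s>\alpha$, $A>0$ and $\eta>0$, there are constants $c,C_\eta>0$ such that, for large $n$,*
$$c\,n^{-\xi}\le\mathcal R_n\le C_\eta\,n^{-\xi+\eta}.$$
*If $p\ge2$, the upper bound holds with $\eta=0$, except that we lose a factor $\log^2n$ when $\nu=1$ and $s<1/2$.*

For $p\ge2$, and in particular for Sobolev and Hölder balls, the exponent is
$$\xi=\begin{cases}\dfrac{2s}{2s+2\nu+1}&\text{if } s\ge\nu-\frac12,\\[3mm]\dfrac{s}{2s+1}&\text{if } s<\nu-\frac12\text{ and }\nu\le1,\\[3mm]\dfrac{s(2\nu-1)}{\nu(2s+2\nu-1)}&\text{if } s<\nu-\frac12\text{ and }\nu>1.\end{cases} \tag{1.4}$$
For instance, with Laplace shifts ($\nu=2$) and $s=1$, the minimax rate is $n^{-3/10}$, while deconvolution gives $n^{-2/7}$. The next proposition treats general $p$.

**Proposition 1.** *The infimum (1.3) is attained. Moreover:*

*(i) If $s'\le2\nu\alpha$, then $\xi=s'/(s'+\nu)$.*

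*(ii) If $s'>2\nu\alpha$ and $s\ge\nu-1/2$, then $\xi=2s/(2s+2\nu+1)$.*

*In the remaining range $s'>2\nu\alpha$, $s<\nu-1/2$, one has $\xi>2s/(2s+2\nu+1)$. Put $\beta_0=s'/(\nu-1/2-\alpha)$.*

*(iii) If $(1-\nu)s'\ge\nu\alpha$, then $\xi=s/(2s+1)$.*

*(iv) Otherwise $\xi\ge\big(1-\frac1{2\nu}\big)\frac{\beta_0}{1+\beta_0}$, with equality if and only if $p\ge2$ or $\beta_0\ge1/3$. The last condition always holds for $p\le3/2$.*

*(v) Fix $\nu>1$, $H\ge2$ and $s$ with $\frac1{2H+1}<\frac{2s}{2\nu-1}<\frac1{2H-1}$. For $p<2$ close enough to $2$,*
$$\xi=\Big(1-\frac1{2\nu}\Big)\frac{s'}{s'+\nu-1/2-\alpha H}.$$

### 1.4. Fourier analysis and moments

The $k$th moment tensor $\mu_k(f)=\mathbb E f(\cdot-\tau_1)^{\otimes k}$ has Fourier coefficients
$$\gamma_{\ell_1+\dots+\ell_k}\,\theta_{\ell_1}\cdots\theta_{\ell_k}.$$
The ill-posedness depends only on the sum of the frequencies. Thus $\theta_\ell\bar\theta_{\ell'}$ is easy to estimate when $\ell$ and $\ell'$ are close, however large they are. In what follows, $\|T\|$ is the Euclidean norm of an array $T$.

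**Lemma 1.** *Fix $k\ge1$ and let $\|f\|\le C_0$. For $D\ge1$ and a finitely supported array $T$ on $\{\ell\in\mathbb Z^k:|\ell_1+\dots+\ell_k|\le D\}$, put $Q_T=\sum_\ell T_\ell\theta_{\ell_1}\cdots\theta_{\ell_k}$.*

*(a) From $n'$ curves, $Q_T$ has an unbiased estimator with variance at most $CD^{2\nu}\|T\|^2/n'$.*

*(b) If $\log n\le K=o(n')$, any $e^{O(K)}$ such functionals can be estimated simultaneously within $CD^\nu\|T\|\sqrt{K/n'}$, with probability at least $1-n^{-2}$.*

The estimator in (a) is obtained from empirical moments. For $k=1$ it averages $c_{m,\ell}/\gamma_\ell$, where $c_{m,\ell}=\int e(-\ell x)\,dY_m(x)$. The product $\theta_\ell\bar\theta_{\ell'}$ is estimated by averaging $(c_{m,\ell}\bar c_{m,\ell'}-\varepsilon^21_{\ell=\ell'})/\gamma_{\ell-\ell'}$.

### 1.5. Organization of the paper

Section 2 gives the adaptive estimator for $p\ge2$, Section 3 the upper bound for $p<2$, and Section 4 the lower bound. Theorem 1 is the combination of Theorems 2, 3 and 4. Section 5 lists what remains open, and the Appendix contains the proofs.

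## 2. Adaptive estimation from two moments and upper bounds for $p\ge2$

Since $\theta_{-\ell}=\bar\theta_\ell$ and $\theta_0$ is estimable at rate $1/n$, we work separately on each band $\Lambda=\{M,\dots,2M-1\}$, where $M$ is a power of two. We write $\theta$ for $(\theta_\ell)_{\ell\in\Lambda}$.

Let $M\le n^{1/(2\nu)}$ and $L=2^d\le M$. Split the sample into two groups of size $\lfloor n/4\rfloor$ and groups of sizes
$$n_t=\big\lfloor n/(8\min(t,d+1-t)^2)\big\rfloor,\qquad 1\le t\le d.$$

*Step 1: merging.* To each dyadic interval $I\subset\Lambda$ of length at most $L$ we attach a unit vector $v_I$ supported on $I$. For singletons we take the coordinate vectors. If $I$ has length $2^t$ and halves $I_1,I_2$, put
$$a=(\langle\theta,v_{I_1}\rangle,\langle\theta,v_{I_2}\rangle)^\top\in\mathbb C^2.$$
Estimate the Hermitian matrix $aa^*$ by Lemma 1(a) from the group of size $n_t$. Let $w$ be a unit eigenvector for the largest eigenvalue of the estimate, and set $v_I=w_1v_{I_1}+w_2v_{I_2}$.

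*Step 2: deconvolution.* Estimate $\langle\theta,v_I\rangle$ by $\hat a_I$ from a fresh group, and set $\tilde\theta=\sum_{|I|=L}\hat a_Iv_I$.

*Step 3: thresholding.* Let $v=\tilde\theta/\|\tilde\theta\|$. Estimate $\langle\theta,v\rangle$ by $\hat a$ from the last group, and set
$$\hat\theta=\hat a\,1\{|\hat a|>M^\nu n^{-1/2}\log n\}\,v.$$

**Proposition 2.** *If $\|f\|\le C_0$, then $\mathbb E\|\tilde\theta-\theta\|^2\le Cr_n(M,L)$, where*
$$r_n(M,L)=\frac{M^{2\nu+1}}{nL}+\frac M{\sqrt n}\sum_{t=1}^d2^{t(\nu-1)}\min(t,d+1-t).$$

Only $M/L$ coefficients are deconvolved, instead of $M$. Let $\hat f_n$ be the estimator obtained by minimizing $r_n(M,L)$ over $L$ in each band and discarding the bands with $M>n^{1/(2\nu)}$. It does not depend on $s,p,q$ or $A$.

**Theorem 2.** *For $p\ge2$ and $s>0$,*
$$\sup_{f\in B^s_{p,q}(A)}\mathbb E\|\hat f_n-f\|^2\le Cn^{-\xi},$$
*with an extra factor $\log^2n$ if $\nu=1$ and $s<1/2$.*

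## 3. Higher moments and upper bounds for $p<2$

Fix a band $\Lambda$ with $M\le n^{O(1)}$, and let $\Theta\subset\mathbb C^\Lambda$ be the set of vectors $\theta$ arising from $f\in B^s_{p,q}(A)$. A *$(K,r)$-list* is a subset of $\Theta$ with at most $e^K$ elements, one of which is within distance $r$ of the true $\theta$.

In the next two propositions we are given a $(K,r)$-list and $n'\asymp n$ curves independent of it. We assume $K\ge\log n$ and $n^{-1}\le r\le n^{-c}$.

**Proposition 3.** *If $KM^{2\nu}\le nr^2$, one can select an element of the list within $Cr$ of $\theta$, with probability at least $1-n^{-2}$.*

When the list is too long for this, the moment of order $2h$ shortens it.

**Proposition 4.** *Let $\nu\ge1/2$, fix $h\ge1$, and let $L\le M$ be a power of two such that*
$$KML^{2\nu-1}\le nr^{4h}.$$
*With probability at least $1-2n^{-2}$, one can construct a $(CK'\log^8n,\,Cr\log^2n)$-list in each of the following cases:*

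*(a) $K'=(M/L)^{1/h}$;*

*(b) $K'=N^{1/h}$, provided that $L=1$, $1\le N\le M$ and $r\ge M^{-s'}N^{-\alpha}$.*

The idea is that even moments determine the Fourier phases up to an approximate Freiman homomorphism of order $h$, and that such maps have small metric entropy. To prove the latter we bound the Wiener norm of a convolution and then sample its Fourier expansion. This device is familiar in additive combinatorics; see [10]. Iterating Proposition 4 gives the following result.

**Theorem 3.** *For $p<2$ and every $\eta>0$, one has $\mathcal R_n\le C_\eta n^{-\xi+\eta}$.*

## 4. Minimax lower bound

Let $P_f$ be the law of one curve. The following is a dimension-free version of the moment bound in [3], stated for $\varepsilon=1$.

**Lemma 2.** *For real trigonometric polynomials $f,f'$ of norm at most $1$,*
$$\mathrm{KL}(P_f,P_{f'})\le e^{3/2}\sum_{k\ge1}\frac{6^k}{k!}\|\mu_k(f)-\mu_k(f')\|^2.$$

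We apply it to functions whose spectrum consists of $K$ blocks with well separated $h$-fold sums for every $h\le H$. The positions of the blocks come from a power-sum construction of the type introduced by Erdős and Turán [12].

Take a prime $K>H$ and an integer $W\ge1$. Put $Q=4HK$, $M=10H(2H+1)WQ^H$ and
$$u_t=\sum_{i=1}^H(t^i\bmod K)\,Q^{H-i},\qquad 0\le t<K.$$
Let $\varphi_0,\dots,\varphi_{K-1}$ have unit norm, spectrum in $[0,W)$ and Fourier coefficients bounded by $CW^{-1/2}$. For $0<\delta\le1$ and $\zeta\in\{\pm1\}^K$, set
$$f_\zeta(x)=\delta\sqrt{2/K}\ \mathrm{Re}\sum_t\zeta_t\,e\big((M+4HWu_t)x\big)\varphi_t(x). \tag{4.1}$$

**Proposition 5.** *If $\nu>1/2$, then for all $\zeta,\zeta'$,*
$$\mathrm{KL}(P_{f_\zeta},P_{f_{\zeta'}})\le C\Big(\delta^2M^{-2\nu}+\sum_{h=1}^H\delta^{4h}K^{(2\nu-1)h}M^{-2\nu}+\frac{\delta^{4H+4}}M\Big).$$
*If $\nu\le1/2$ and $H=1$, the divergence is at most $C\delta^2M^{-2\nu}(1+\delta^2\log M)$.*

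With $K\asymp M^\beta$ and $\delta\asymp M^{-\sigma}$, these three terms correspond to the three entries of (1.2).

**Theorem 4.** *Under the assumptions of Theorem 1, $\mathcal R_n\ge cn^{-\xi}$ for large $n$.*

## 5. Conclusions and future work

Theorem 1 identifies the minimax exponent on the whole Besov scale. Deconvolving the average curve attains it in cases (i) and (ii) of Proposition 1 when $s\ge1/\min(p,2)$, by [4]. In all cases beyond (i) and (ii), the deconvolution rate is suboptimal by a power of $n$.

We have not determined the subpolynomial factors for $p<2$, or for $p\ge2$ with $\nu=1$ and $s<1/2$. The procedure of Section 3 is neither adaptive nor computationally efficient. The case of an unknown density $g$ is not treated here.

## Appendix

By rescaling, we take $\varepsilon=1$. The constants $c,C$ do not depend on $n$, $M$ or $f$, and $n$ is large. We use three standard facts about Besov spaces.

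**(B1)** On $B^s_{p,q}(A)$, $\|f\|\le C$ and $\sum_{|\ell|\ge M}|\theta_\ell|^2\le CM^{-2s'}$.

**(B2)** If the spectrum of $f$ lies in $M\le|\ell|\le2M$, its Besov norm is at most $CM^s\|f\|_p$.

**(B3)** Let $p<2$. On a band $\Lambda$ we have $\theta=\Psi b$, where $b$ consists of $O(M)$ Meyer coefficients and $\|b\|_p\le CM^{-s'}$. The matrix $\Psi$ is a contraction with entries $O(M^{-1/2})$.

Let $b^N$ keep the $\lceil N\rceil$ largest entries of $b$. It follows from (B3) that
$$\|b-b^N\|_2\le Cr\quad\text{and}\quad\|b^N\|_1\le C\sqrt N\,r\qquad\text{whenever }N\ge1,\ r\ge M^{-s'}N^{-\alpha}. \tag{A.1}$$

### A.1. Proof of Proposition 1

Each entry of (1.2), with $\beta$ added, has the form $a\sigma+b$ with $b>0$. Hence $\kappa/\sigma$ decreases in $\sigma$. Keeping the first entry and the entry $h=1$ gives $\kappa/\sigma\le\min(\Phi_1(\beta),\Phi_2(\beta))$, where
$$\Phi_1(\beta)=2+\frac{2\nu+\beta}{s'+\alpha\beta},\qquad\Phi_2(\beta)=4+\frac{2\nu+(2-2\nu)\beta}{s'+\alpha\beta}.$$
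The inequality is strict if $\alpha\beta>0$ and $H>1$. Both functions are monotone on $[0,1]$. The first is increasing exactly when $s'>2\nu\alpha$, and the second is nondecreasing exactly when $(1-\nu)s'\ge\nu\alpha$.

The value $\Phi_1(0)$ is attained with $\beta=0$ and $H$ large, which proves (i). If $2\nu\alpha H\ge s'$, the first entry gives $\kappa/\sigma\le\Phi_1(0)$. So for $\alpha>0$ only finitely many $H$ matter, and the infimum is attained. For $\alpha=0$, minimizers are given below.

In cases (ii) and (iii), the bounds $\Phi_1(1)$ and $\Phi_2(1)$ respectively are attained at $H=\beta=1$.

In case (iv), $\Phi_1$ increases, $\Phi_2$ decreases, and they cross at $\beta_0<1$. Thus
$$\kappa/\sigma\le\Phi_1(\beta_0)=\frac{4\nu(1+\beta_0)}{(2\nu-1)\beta_0}<\Phi_1(1).$$
Equality in the first inequality requires $\beta=\beta_0$, and also $H=1$ if $\alpha>0$. For such a pair $2\sigma=(2\nu-1)\beta_0$, so equality holds exactly when the last entry of (1.2) is at least the first. This means $(2H+1)\beta_0\ge1$. If $\beta_0\ge1/3$, take $H=1$. If $\alpha=0$ and $\beta_0<1/3$, take
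$$H=\lfloor1/\beta_0\rfloor-1. \tag{A.2}$$
Finally $\beta_0>s'/\nu>2\alpha$, and $2\alpha\ge1/3$ when $p\le3/2$.

For (v), apply the argument of (iv) with $\alpha H$ in place of $\alpha$. For small $\alpha$, it shows that the maximum of $\kappa/\sigma$ over all $H'\ge H$ is attained at $H'=H$ and $\beta=s'/(\nu-1/2-\alpha H)$. This gives the stated value. For $H'<H$ and $\alpha=0$, the maximum is strictly smaller, because $(2H'+1)\beta_0<1$. By continuity, this remains true for small $\alpha$. ∎

### A.2. Proofs of Lemmas 1 and 2

Project a curve onto the real trigonometric polynomials of a sufficiently large degree. It becomes $Y=x+Z$, where $x$ is the projection of $f(\cdot-\tau_1)$ and $Z$ is standard Gaussian. Define the symmetric Hermite tensors by
$$e^{\langle x,y\rangle-\|x\|^2/2}=\sum_k\langle x^{\otimes k},\mathrm{He}_k(y)\rangle/k!.$$
The variables $\langle U,\mathrm{He}_j(Z)\rangle$ are orthogonal for different $j$, and their second moment is $j!\|\mathrm{Sym}\,U\|^2$. Also,
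$$\mathrm{He}_k(x+Z)=\sum_j\binom kj\mathrm{Sym}\big(x^{\otimes(k-j)}\otimes\mathrm{He}_j(Z)\big).$$

*Proof of Lemma 1.* These identities give $\mathbb E\,\mathrm{He}_k(Y)=\mu_k(f)$ and $\mathbb E|\langle U,\mathrm{He}_k(Y)\rangle|^2\le C\|U\|^2$. Pair $\mathrm{He}_k(Y)$, in Fourier coordinates, with the array $T_\ell/\gamma_{\ell_1+\dots+\ell_k}$, whose norm is at most $CD^\nu\|T\|$. Averaging over the curves proves (a).

For (b), divide the curves into $\lceil CK\rceil$ groups and take medians of the real and imaginary parts of the group averages. By the Chebyshev and Hoeffding inequalities, each estimate fails with probability at most $e^{-C'K}$, where $C'$ is as large as we wish. A union bound concludes. ∎

*Proof of Lemma 2.* The likelihood ratio of $P_f$ with respect to $P_0$ is
$$\mathcal L_f=\sum_k\langle\mu_k(f),\mathrm{He}_k(Z)\rangle/k!.$$
Jensen's inequality gives $\mathcal L_{f'}\ge\exp(\langle\mu_1(f'),Z\rangle-1/2)$, so $\|1/\mathcal L_{f'}\|_2\le e^{3/2}$. Therefore
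$$\mathrm{KL}\le\mathbb E_0\big[(\mathcal L_f-\mathcal L_{f'})^2/\mathcal L_{f'}\big]\le e^{3/2}\|\mathcal L_f-\mathcal L_{f'}\|_4^2.$$
On the $k$th Wiener chaos, $\|\cdot\|_4\le3^{k/2}\|\cdot\|_2$ by hypercontractivity [13, Chapter 5]. Hence
$$\|\mathcal L_f-\mathcal L_{f'}\|_4\le\sum_{k\ge1}3^{k/2}\|\mu_k(f)-\mu_k(f')\|/\sqrt{k!}.$$
The Cauchy–Schwarz inequality with weights $2^{-k}$ finishes the proof. ∎

### A.3. Proofs of Proposition 2 and Theorem 2

*Proof of Proposition 2.* Consider a merge at level $t$, conditionally on the earlier levels. Each entry of $aa^*$ is a functional $Q_T$ with $k=2$, $\|T\|=1$ and $D=2^t$. So the estimation error $\Gamma$ of this matrix satisfies $\mathbb E\|\Gamma\|_{\rm op}\le C2^{t\nu}/\sqrt{n_t}$.

Since $w$ maximizes $w^*(aa^*+\Gamma)w$,
$$|\langle\theta,v_I\rangle|^2=|w^*a|^2\ge|\langle\theta,v_{I_1}\rangle|^2+|\langle\theta,v_{I_2}\rangle|^2-2\|\Gamma\|_{\rm op}.$$
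There are $M2^{-t}$ merges at level $t$. Summing over all merges gives
$$\mathbb E\Big[\|\theta\|^2-\sum_{|I|=L}|\langle\theta,v_I\rangle|^2\Big]\le CM\sum_{t=1}^d\frac{2^{t(\nu-1)}}{\sqrt{n_t}}.$$
The bracket is the squared distance from $\theta$ to the span of the orthonormal vectors $v_I$, $|I|=L$. Step 2 adds $M/L$ variances, each at most $CM^{2\nu}/n$. ∎

*Proof of Theorem 2.* Put $\bar\nu=\max(\nu,1)$ and $r_M=\min_Lr_n(M,L)$. For $\nu\ne1$ we claim that
$$r_M\le C\min\big\{M^{2\nu+1}/n,\ M^{2\bar\nu-1}n^{-1+1/(2\bar\nu)}\big\}. \tag{A.3}$$
The first bound comes from $L=1$. For the second, there are two cases.

- If $\nu>1$, the sum in $r_n(M,L)$ is $O(L^{\nu-1})$. Take $L\asymp\max(1,M^2n^{-1/(2\nu)})$.
- If $\nu<1$, the sum is bounded. Take $L=M$ and use $M^{2\nu-1}\le\sqrt n$.

For $\nu=1$, the choice $L=M$ gives the second bound with a factor $\log^2n$.

In Step 3, let $a=\langle\theta,v\rangle$ and $\lambda=M^\nu n^{-1/2}\log n$. The squared distance from $\theta$ to $\mathbb Cv$ is at most $\min(\|\theta\|^2,\|\tilde\theta-\theta\|^2)$. Given $v$, the estimator $\hat a$ averages independent variables, each the sum of a term bounded by $CM^\nu$ and a Gaussian with standard deviation at most $CM^\nu$. So $|\hat a-a|\le\lambda/2$ except on an event of probability $Ce^{-c\log^2n}$, whose contribution to the risk is negligible. Outside that event, the thresholded value is within $\frac32\min(|a|,\lambda)$ of $a$.

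By (B1), the total risk is therefore at most
$$C\sum_M\big[\min(M^{-2s},r_M)+\min(M^{-2s},M^{2\nu}n^{-1}\log^2n)\big]+Cn^{-s/\nu}+C/n.$$
By (A.3), the first summands contribute $O(n^{-\xi_*})$, where
$$\xi_*=\max\Big\{\frac{2s}{2s+2\nu+1},\ \frac{s(2\bar\nu-1)}{\bar\nu(2s+2\bar\nu-1)}\Big\}.$$
This equals $\xi$ by (1.4). The logarithm for $\nu=1$ is needed only when the second exponent is the larger, that is, when $s<1/2$. The other terms are $O((n^{-1}\log^2n)^{s/(s+\nu)})$, and $s/(s+\nu)>\xi$. ∎

### A.4. Proofs of Propositions 3 and 4

Let $\mathcal N$ be the list, and let $x^*\in\mathcal N$ satisfy $\|x^*-\theta\|\le r$. We work on the events supplied by Lemma 1(b).

*Proof of Proposition 3.* For distinct $x,y\in\mathcal N$, let $v_{xy}=(x-y)/\|x-y\|$. Estimate all the $\langle\theta,v_{xy}\rangle$ within $CM^\nu\sqrt{K/n}\le Cr$, by numbers $\hat a_{xy}=-\hat a_{yx}$. Choose $\hat x$ to minimize $\max_y|\hat a_{xy}-\langle x,v_{xy}\rangle|$ over $x$. This criterion is at most $Cr$ at $x^*$, hence also at $\hat x$. Thus $\|\hat x-x^*\|=|\langle\hat x-x^*,v_{\hat xx^*}\rangle|\le2Cr$. ∎

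We shall use Maurey's lemma [14] in the following form. For $0<\epsilon\le1$, the absolutely convex hull of $P\ge2$ vectors of norm at most $1$ in a Hilbert space can be covered by $\exp(C\epsilon^{-2}\log P)$ balls of radius $\epsilon$.

*Proof of Proposition 4.* Moduli and products of vectors are taken coordinatewise. Half of the curves are used in Step 1 and the other half in Step 3.

**Step 1: the moduli.** We use pairwise tests in the manner of Birgé [8]. For $x,y\in\mathcal N$, put
$$d_{xy}=\big\||x|-|y|\big\|,\qquad T^{xy}=\frac{|x|-|y|}{|x|+|y|},\qquad q_{xy}(\theta)=\sum_\ell T_\ell^{xy}|\theta_\ell|^2,$$
with $0/0=0$. Estimate all the $q_{xy}(\theta)$ within $C\sqrt{KM/n}\le Cr^2$, by numbers $\hat q_{xy}=-\hat q_{yx}$.

Since $|T^{xy}|\le1$ and $|T^{xy}x|\le\big||x|-|y|\big|$, we have
$$|q_{x^*y}(\theta)-q_{x^*y}(x^*)|\le r^2+2rd_{x^*y}.$$
Hence, for a suitable $C_1$, the element $x=x^*$ satisfies
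$$|\hat q_{xy}-q_{xy}(x)|\le C_1r^2+2rd_{xy}\qquad\text{for all }y\in\mathcal N.$$
If both $x$ and $y$ pass this test, then $d_{xy}^2=q_{xy}(x)-q_{xy}(y)\le2C_1r^2+4rd_{xy}$, so $d_{xy}\le Cr$.

Choose any $x$ that passes, and set $z=|x|$. For a vector $y$, write $y=|y|u^y$ with $|u^y_\ell|=1$ for all $\ell$. Then
$$\|\theta-zu^\theta\|=\big\||\theta|-z\big\|\le Cr,\qquad\|\theta-zu^{x^*}\|\le Cr. \tag{A.4}$$

**Step 2: a partition of the band.** Put $\bar\ell=\lfloor\ell/L\rfloor$. For $U\subset\Lambda$ with $\delta_U:=\|z1_U\|>r$, let $X_1,X_2,\dots$ be i.i.d. on $U$ with weights $z_\ell^2/\delta_U^2$. Let $\omega_k$ be the probability mass function of $S_k=\bar X_1+\dots+\bar X_k$, with $S_0=0$. For $1\le k\le h$, the variable $S_k$ takes at most $hM/L$ values.

Set
$$D_0=\frac{2hM}{L\,K'^{\,h-1}},\qquad D_1=\dots=D_{h-1}=K'.$$
With probability at least $1/2$,
$$\prod_{i=0}^{h-1}\frac{\omega_i(S_i)}{\omega_{i+1}(S_{i+1})}=\frac1{\omega_h(S_h)}\le\frac{2hM}L=\prod_{i=0}^{h-1}D_i.$$
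So for some $i<h$, the event $\omega_i(S_i)\le D_i\omega_{i+1}(S_{i+1})$ has probability at least $1/(2h)$.

The event $\omega_i(S_i)<1/(4h^2M)$ has probability at most $1/(4h)$. Discard it, and split the remaining values of $\omega_i(S_i)$ into $O(\log n)$ dyadic ranges $(\lambda/2,\lambda]$ with $\lambda\le1$. For one such $\lambda$, the sets
$$E=\{\omega_i\le\lambda\},\qquad E'=\{\omega_{i+1}\ge\lambda/(2D_i)\}$$
satisfy $\mathbb P(S_i\in E,\,S_{i+1}\in E')\ge2c/\log n$. If $i=0$, then $\lambda=1$. Define
$$\chi(\ell)=\mathbb P(S_i\in E,\ S_i+\bar\ell\in E'),\qquad B=\{\ell\in U:\chi(\ell)\ge c/\log n\}.$$
Then $\delta_B^2\ge c\,\delta_U^2/\log n$.

Start with $U=\Lambda$, replace $U$ by $U\setminus B$, and repeat until $\delta_U\le r$. This produces $J\le C\log^2n$ pairs $(U,B)$, each with its own $i,\lambda,E,E',\chi$. They depend only on $z$.

**Step 3: constraints on the phases.** Fix one of these sets $U$ and $1\le k\le h$. For a unimodular vector $u$, let $V(u)$ be the linear space of arrays on $U^k$ of the form
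$$w(\bar\ell_1+\dots+\bar\ell_k)\prod_{j\le k}z_{\ell_j}u_{\ell_j},$$
where $w$ is an arbitrary function. The orthogonal projector $\Pi_u$ onto $V(u)$ has rank at most $hM/L$. Its entries vanish unless the two sums of frequencies differ by at most $hL$.

Let $\theta_U$ denote the restriction of $\theta$ to $U$. By Lemma 1(b), the quantities $\|\Pi_{u^x}\theta_U^{\otimes k}\|^2$, for all $x\in\mathcal N$ and all $U,k$, can be estimated within
$$C\sqrt{KML^{2\nu-1}/n}\le Cr^{2h}\le Cr^2\delta_U^{2k-2}.$$
Let $\hat u_{U,k}$ maximize the estimate among the $u^x$. Comparing with $u^{x^*}$ and using (A.4) and $\delta_U>r$, we get
$$\mathrm{dist}\big(\theta_U^{\otimes k},V(\hat u_{U,k})\big)\le Cr\delta_U^{k-1}.$$
By (A.4), the same holds with $zu^\theta$ in place of $\theta$.

For a unimodular $v$, write $v^{(k)}=v(X_1)\cdots v(X_k)$ and
$$\Delta_{U,k}(v)=\big\|v^{(k)}-\mathbb E[v^{(k)}\mid S_k]\big\|_{L^2}.$$
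We have shown that $y=\theta$ satisfies
$$\|y-zu^y\|\le C_2r,\qquad\Delta_{U,k}\big(u^y\,\overline{\hat u_{U,k}}\big)\le C_2r/\delta_U\quad\text{for all }U,k. \tag{A.5}$$
Let $\Theta'$ be the set of $y\in\Theta$ that satisfy (A.5), and let $\mathcal Z=\{zu^y:y\in\Theta'\}$. It remains to cover $\mathcal Z$.

**Step 4: local entropy.** Fix $y'\in\Theta'$ and $\rho\ge C_3r\log^2n$, with $C_3$ large. Consider $y\in\Theta'$ with $\|zu^y-zu^{y'}\|\le\rho$, and put $v=u^y\overline{u^{y'}}$. Fix a pair $(U,B)$ and its index $i$.

Let $w_k(S_k)=\mathbb E[v^{(k)}\mid S_k]$, with $w_0=1$. Conditional expectations of unimodular variables are bounded by $1$, so $\Delta_{U,k}$ is subadditive under products. Hence, for $k\le h$,
$$|w_k|\le1,\qquad\|v^{(k)}-w_k(S_k)\|_{L^2}\le Cr/\delta_U,\qquad\|w_k(S_k)-1\|_{L^2}\le h\rho/\delta_U.$$
Since $v(X_{i+1})=v^{(i+1)}\overline{v^{(i)}}$, it follows that
$$\big\|v(X_{i+1})-w_{i+1}(S_{i+1})\overline{w_i(S_i)}\big\|_{L^2}\le Cr/\delta_U.$$
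Multiply by $1\{S_i\in E,S_{i+1}\in E'\}$ and condition on $X_{i+1}$. This gives
$$\sum_{\ell\in U}z_\ell^2\,\big|\chi(\ell)(v_\ell-1)-F(\bar\ell)\big|^2\le Cr^2, \tag{A.6}$$
where
$$F(x)=\sum_a\omega_i(a)1_E(a)1_{E'}(a+x)\big(w_{i+1}(a+x)\overline{w_i(a)}-1\big).$$

The identity $w_{i+1}\bar w_i-1=(w_{i+1}-1)\bar w_i+(\bar w_i-1)$ writes $F$ as the sum of two correlations $\sum_aG_1(a)G_2(a+x)$.

- In the first, $G_1=\omega_i1_E\bar w_i$ and $G_2=1_{E'}(w_{i+1}-1)$. Thus $\|G_1\|_2^2\le\lambda$ and $\|G_2\|_2^2\le(2D_i/\lambda)(h\rho/\delta_U)^2$.
- In the second, $G_1=\omega_i1_E(\bar w_i-1)$ and $G_2=1_{E'}$. Thus $\|G_1\|_2^2\le\lambda(h\rho/\delta_U)^2$ and $\|G_2\|_2^2\le2D_i/\lambda$.

All the arguments involved lie in $[0,P)$, where $P=2hM$. Parseval's identity on $\mathbb Z/P\mathbb Z$ and the Cauchy–Schwarz inequality give
$$F(\bar\ell)=\sum_{j<P}c_j\,e(j\bar\ell/P),\qquad\sum_j|c_j|\le C\sqrt{D_i}\,\rho/\delta_U.$$

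Now divide by $\chi$ on $B$ in (A.6). The vector $(zu^y-zu^{y'})1_B$ lies within $Cr\log n$ of $C\sqrt{D_i}\,\rho\log n$ times the absolutely convex hull of the $P$ vectors
$$\Big(\frac{c\,z_\ell u^{y'}_\ell\,e(j\bar\ell/P)\,1_B(\ell)}{\delta_U\,\chi(\ell)\log n}\Big)_{\ell\in\Lambda},\qquad j<P.$$
These vectors have norm at most $1$ and do not depend on $y$. By Maurey's lemma, the vectors $zu^y1_B$ are covered by $\exp(CD_iJ\log^3n)$ balls of radius $\rho/(8\sqrt J)$.

We have $D_i\le2hK'$, except in case (b) with $i=0$. In that case $|B|\le2D_0=4hK'M/N$, so the columns of $\Psi$, restricted to $B$, have norm at most $C\sqrt{K'/N}$. By (A.1) and (A.5), $zu^y1_B$ lies within $Cr$ of $C\sqrt{K'}\,r$ times the absolutely convex hull of $O(M)$ fixed vectors of norm at most $1$. Maurey's lemma then gives a cover by $\exp(CK'\log n)$ balls of radius $Cr\le\rho/(8\sqrt J)$.

**Step 5: conclusion.** Outside the $J$ sets $B$, every vector $zu^y$ has norm at most $r$. Taking products of the covers from Step 4, each ball of radius $\rho$ in $\mathcal Z$ is covered by $\exp(CK'\log^7n)$ balls of radius $\rho/4$. It is therefore covered by as many balls of radius $\rho/2$ centered in $\mathcal Z$.

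Since $\mathcal Z$ is bounded, $O(\log n)$ halvings give a net of $\mathcal Z$ with radius $Cr\log^2n$ and log-cardinality $CK'\log^8n$. The corresponding elements of $\Theta'$ form the required list. ∎

### A.5. Proof of Theorem 3

Fix $0<\eta<1$ and set $r=n^{-(1-\eta)\xi/2}$, so that $r^{-2/\xi}=n^{1-\eta}$. Bands with $M^{-s'}<r$ are estimated by zero, at a total cost of $O(r^2)$. For any other band, put
$$N=\min\{M,(M^{-s'}/r)^{1/\alpha}\}\ge1.$$
Then $r\le M^{-s'}N^{-\alpha}$, with equality if $N<M$.

There is a deterministic $(CN\log n,Cr)$-list. If $N<M$, discretize the vectors $b^N$ of (A.1). If $N=M$, discretize $\Theta$ itself.

Say that we are *in state $K$* if we hold a $(K\log^Cn,\,r\log^Cn)$-list. We start in state $N$. By Proposition 3, we are done as soon as
$$KM^{2\nu}\le n^{1-\eta}r^2. \tag{A.7}$$
This holds for $K=1$, because $M\le r^{-1/s'}$ and $\Phi_1(0)\le2/\xi$.

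Suppose first that $\nu\le1/2$. Then we are in case (i) or (ii) of Proposition 1, and $2/\xi=\max_{[0,1]}\Phi_1$. Writing $N=M^\mu$, we have $NM^{2\nu}r^{-2}\le r^{-\Phi_1(\mu)}\le n^{1-\eta}$. So (A.7) holds at the start.

Now let $\nu>1/2$ and $1<K\le N$. Write $K=M^\beta$ and $r=M^{-\sigma}$, and let $H$ be the largest integer with $K^H\le N$. Then $H\beta\le1$ and $\sigma\ge s'+\alpha H\beta$. Since $\kappa/\sigma$ decreases in $\sigma$, definition (1.3) gives
$$M^{\kappa(H,\beta,\sigma)}\le r^{-2/\xi}=n^{1-\eta}.$$
According to which entry achieves the minimum in (1.2), either (A.7) holds or one of the following does.

1. *For some $h\le H$, $KM(M/K^h)^{2\nu-1}\le n^{1-\eta}r^{4h}$.* Apply Proposition 4(a), with $L$ the largest power of two not exceeding $\min(M,n^{\eta/(4\nu)}M/K^h)$. The new state is $\max(1,Kn^{-\eta/(4\nu h)})$.

2. *For $h=H+1$, $KM\le n^{1-\eta}r^{4h}$.* Apply Proposition 4 with $L=1$, using (a) if $N=M$ and (b) otherwise. The new state is $N^{1/(H+1)}<K$, so $H$ increases.

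In both cases a spare factor $n^{\eta/2}$ absorbs the logarithms. Both inequalities also force $r^{4h}\ge1/n$, so $h$ is bounded by a constant. The state decreases at each move, and $H$ never decreases. Hence each type of move occurs a bounded number of times, uniformly in $n$ and $M$. We may therefore reserve a fixed fraction of the curves for each move.

The final estimate lies in the bounded set $\Theta$, and it is within $r\log^Cn$ of $\theta$ with probability $1-O(n^{-2})$. Summing over the $O(\log n)$ bands gives $\mathcal R_n\le Cn^{-(1-\eta)\xi}\log^Cn$. As $\eta$ is arbitrary, the theorem follows. ∎

### A.6. Proofs of Proposition 5 and Theorem 4

*Proof of Proposition 5.* We first show that distinct multisets $\{t_j\}$ and $\{t_j'\}$ of size $h\le H$ satisfy
$$\Big|\sum_ju_{t_j}-\sum_ju_{t'_j}\Big|\ge Q^{H-h}/2. \tag{A.8}$$
The difference equals $\sum_id_iQ^{H-i}$, where $|d_i|\le Q/4$ and $d_i\equiv\sum_jt_j^i-\sum_jt_j'^{\,i}\pmod K$. By Newton's identities in $\mathbb F_K$, the first $h$ power sums determine the multiset. So the first nonzero $d_i$ has $i\le h$. The later terms total at most $Q^{H-i}/2$ in absolute value, which proves (A.8).

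In particular, the blocks $M+4HWu_t+[0,W)$ are disjoint and $\|f_\zeta\|=\delta$. The blocks lie in $[M,\,M+M/(4H+2)]$.

Let $X_1,X_2,\dots$ be i.i.d. with law $|\theta_\ell|^2/\delta^2$, which does not depend on $\zeta$. Each $X_j$ has a uniform sign and a uniform block. Given these, its position in the block has atoms at most $C/W$. Put $S=X_1+\dots+X_k$.

A coefficient of $\mu_k(f_\zeta)$ does not depend on $\zeta$ if every block occurs an even number of times among $|\ell_1|,\dots,|\ell_k|$. Let $\mathcal O$ be the event that some block occurs an odd number of times among $|X_1|,\dots,|X_k|$. Then
$$\|\mu_k(f_\zeta)-\mu_k(f_{\zeta'})\|^2\le4\delta^{2k}\,\mathbb E\big[|\gamma_S|^21_{\mathcal O}\big].$$
Let $\nu>1/2$ and condition on the signs. There are three cases.

*Case 1: $k\le2H+1$, with unequal numbers of positive and negative signs.* Then $|S|\ge M/2$, and the expectation is at most $CM^{-2\nu}$.

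*Case 2: $k=2h\le2H$, with $h$ signs of each kind.* Condition also on the negative variables. On $\mathcal O$, the multiset of positive blocks differs from the multiset of negative blocks. Each multiset has probability at most $h!K^{-h}$.

Put $G=HWQ^{H-h}\asymp M/K^h$. By (A.8), the sums of the left endpoints of the blocks are $2G$-separated across multisets. The positions within the blocks change $S$ by at most $G$. The expectation is therefore at most
$$CK^{-h}\sum_{j\ge1}(jG)^{-2\nu}\le CK^{(2\nu-1)h}M^{-2\nu}.$$

*Case 3: $k\ge2H+2$.* Some $H$ of the variables have the same sign. By (A.8), their sum determines their multiset of blocks, so its atoms are at most $CK^{-H}/W\le C/M$. By independence, the same bound holds for $S$. The expectation is at most $(C/M)\sum_\ell|\gamma_\ell|^2\le C/M$, uniformly in $k$.

Lemma 2 now gives the first assertion. If $\nu\le1/2$ and $H=1$, Case 1 still handles $k=1$. For $k\ge2$, the atoms of $S$ are at most $C/M$, so $\mathbb E|\gamma_S|^2\le CM^{-2\nu}\log M$. This gives the second assertion. ∎

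*Proof of Theorem 4.* If $\nu>1/2$, let $(H,\beta)$ be a minimizer in (1.3), with associated $\sigma$ and $\kappa$. For $p\ge2$, take the minimizer given in Section A.1: either $H=1$, or $\beta=\beta_0$ and $H$ is given by (A.2).

If $\nu\le1/2$, take $H=1$, with $\beta=0$ in case (i) and $\beta=1$ in case (ii). Put $\sigma=s'+\alpha\beta$ and $\kappa=2\sigma+2\nu+\beta$. In all cases $2\sigma/\kappa=\xi$.

Let $M_1=n^{1/\kappa}$ and let $K_0$ be a large constant. Choose a prime $K\in[K_0M_1^\beta,2K_0M_1^\beta]$ and set $W=\lceil2K_0M_1^{1-H\beta}\rceil$. Then $M\asymp M_1$. With $\delta=c_*M^{-\sigma}$ and $c_*\le1$, Proposition 5 gives
$$n\,\mathrm{KL}(P_{f_\zeta},P_{f_{\zeta'}})\le Cc_*^2K. \tag{A.9}$$

We next choose the $\varphi_t$ and a set $\mathcal S\subset\{\pm1\}^K$ with $|\mathcal S|\ge e^{c_0K}$, where $c_0>0$ is absolute, such that
$$\|f_\zeta\|_p\le C\delta W^{-\alpha}\qquad\text{for }\zeta\in\mathcal S. \tag{A.10}$$
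Two families of polynomials of unit norm are used. Both have spectrum in $[0,W)$ and coefficients $O(W^{-1/2})$.

- The first, $\phi_W$, is the normalized square of $\sum_{0\le\ell<W/2}e(\ell x)$. It satisfies $|\phi_W(x)|\le CW^{1/2}(1+W\,\mathrm{dist}(x,\mathbb Z))^{-2}$.
- The second, $\varrho_W$, is the normalized Rudin–Shapiro polynomial of length $W$. It satisfies $\|\varrho_W\|_\infty\le C$ [15].

Write $R_\zeta(x)=\sum_t\zeta_te(u_tx)$.

*Case $p<2$.* Take $\varphi_t=\phi_W$ and all sign vectors. Then $|f_\zeta(x)|\le C\delta K^{-1/2}|\phi_W(x)R_\zeta(4HWx)|$. Integrate over the $4HW$ periods of the last factor, bounding $\phi_W$ by its supremum on each. This gives
$$\|f_\zeta\|_p^p\le C\delta^pK^{-p/2}W^{p/2-1}\|R_\zeta\|_p^p.$$
Since $\|R_\zeta\|_p\le\|R_\zeta\|_2=\sqrt K$, (A.10) follows.

*Case $p\ge2$ and $H=1$.* Here $u_t=t$, and we take $\varphi_t=\varrho_W$. Spencer [16] proved that for large $K$ there are at least $e^{c_0K}$ sign vectors with $\|\sum_{t<K}\zeta_te(t\,\cdot)\|_\infty\le C\sqrt K$, where $c_0$ and $C$ are absolute constants. These vectors satisfy $\|f_\zeta\|_\infty\le C\delta$.

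*Case $p\ge2$ and $H$ as in (A.2).* Now $1-H\beta\ge\beta$, so $W\ge K$. Take
$$\varphi_t(x)=\phi_K(x-t/K)\,\varrho_{\lfloor W/K\rfloor}(Kx).$$
These functions meet the requirements of (4.1), and $\sum_t|\varphi_t|\le C\sqrt K$. So $\|f_\zeta\|_\infty\le C\delta$ for every $\zeta$.

By (B2) and (A.10), the Besov norm of $f_\zeta$ for $\zeta\in\mathcal S$ is at most
$$Cc_*M^{s-\sigma-\alpha(1-H\beta)}=Cc_*.$$
This is at most $A$ when $c_*$ is small.

A greedy selection gives $e^{c_0K/2}$ elements of $\mathcal S$ at mutual Hamming distance at least $c_1K$. The corresponding functions satisfy $\|f_\zeta-f_{\zeta'}\|^2\ge4c_1\delta^2$. Choose $K_0$ large and then $c_*$ small. By (A.9) and Fano's inequality [17, Chapter 2], every test among these hypotheses has a maximal error probability of at least $1/2$. Hence
$$\mathcal R_n\ge c\,\delta^2\ge c'n^{-2\sigma/\kappa}=c'n^{-\xi}.\qquad∎$$

## References

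[1] Abbe, E., Bendory, T., Leeb, W., Pereira, J. M., Sharon, N. and Singer, A. (2019). Multireference alignment is easier with an aperiodic translation distribution. *IEEE Trans. Inform. Theory* **65** 3565–3584.

[2] Al-Ghattas, O., Little, A., Sanz-Alonso, D. and Sweeney, M. (2025). Functional multi-reference alignment via deconvolution. arXiv:2506.12201.

[3] Bandeira, A. S., Rigollet, P. and Weed, J. (2017). Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546.

[4] Bigot, J. and Gadat, S. (2010). A deconvolution approach to estimation of a common shape in a shifted curves model. *Ann. Statist.* **38** 2422–2464.

[5] Bigot, J., Gadat, S., Klein, T. and Marteau, C. (2011). Intensity estimation of non-homogeneous Poisson processes from shifted trajectories. arXiv:1105.3625.

[6] Bigot, J., Gadat, S. and Marteau, C. (2009). Sharp template estimation in a shifted curves model. arXiv:0911.1684.

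[7] Bigot, J. and Gendre, X. (2013). Minimax properties of Fréchet means of discretely sampled curves. *Ann. Statist.* **41** 923–956.

[8] Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

[9] Bontemps, D. and Gadat, S. (2014). Bayesian methods for the shape invariant model. *Electron. J. Stat.* **8** 1522–1568.

[10] Croot, E., Łaba, I. and Sisask, O. (2013). Arithmetic progressions in sumsets and $L^p$-almost-periodicity. *Combin. Probab. Comput.* **22** 351–365.

[11] Dou, Z., Fan, Z. and Zhou, H. (2022). Rates of estimation for high-dimensional multi-reference alignment. arXiv:2205.01847.

[12] Erdős, P. and Turán, P. (1941). On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* **16** 212–215.

[13] Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge Univ. Press.

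[14] Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. 5. École Polytechnique.

[15] Rudin, W. (1959). Some theorems on Fourier coefficients. *Proc. Amer. Math. Soc.* **10** 855–859.

[16] Spencer, J. (1985). Six standard deviations suffice. *Trans. Amer. Math. Soc.* **289** 679–706.

[17] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.
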